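\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\begin{document}
\title[Sharp conditions in the critical case]{The tail of the invariant measure of the critical random difference equation: necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_n=A_nX_{n-1}+B_n$ be the affine recursion on $\R^d$, with $A_n>0$ and $\E\log A_1=0$. Under suitable moment assumptions, the dilations of its invariant Radon measure are known to converge to a homogeneous measure. For aperiodic $\log A_1$ of finite variance we show that this happens if and only if $\E(\log^+|B_1|)^2<\infty$, and we identify the limit. We then remove all moment assumptions on $A_1$. For any oscillating walk $\log(A_1\cdots A_n)$ we describe the tail under an integral test, which is the weakest possible condition on the law of $(|B_1|,A_1)$.
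\end{abstract}
\maketitle

\section{Introduction and the main results}

Let $g_n=(B_n,A_n)$, $n\ge1$, be independent copies of a pair $(B,A)$ with law $\mu$ on $\R^d\times(0,\infty)$. This paper is about the Markov chain
\[
X_0^x=x,\qquad X_n^x=A_nX_{n-1}^x+B_n .
\]
We view $g_n$ as an element of the group $G$ of maps $u\mapsto au+b$, so that $X_n^x=g_n\cdots g_1x$. The sign $*$ denotes both convolution on $G$ and its action on measures on $\R^d$. A measure $\nu$ is \emph{invariant} if $\mu*\nu=\nu$. We write
\[
\xi=\log A,\qquad \beta=\log|B|,\qquad S_n=\log(A_1\cdots A_n).
\]

For $\E\xi<0$ the chain typically has a stationary law with a power tail \cite{Ke,Go}. The critical case $\E\xi=0$, $\xi\not\equiv0$, goes back to Babillot, Bougerol and Elie \cite{BBE}. They constructed an infinite invariant Radon measure $\nu$ and proved it unique up to a factor, provided that the maps $g_n$ have no common fixed point and
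\begin{equation}\label{old}
\E\big[(|\xi|+\beta^+)^{2+\eps}\big]<\infty\quad\text{for some }\eps>0 .
\end{equation}

Call $\xi$ \emph{aperiodic} if it is not concentrated on a group $p\Z$; otherwise the largest such $p$ is its \emph{period}. Extending the one-dimensional result of Buraczewski \cite{Bu}, Brofferio, Buraczewski and Damek \cite{BBD} proved that for aperiodic $\xi$ there are $C_+\in(0,\infty)$ and a probability measure $\Sigma$ on $S^{d-1}$ such that
\begin{equation}\label{full}
\lim_{z\to\infty}\int\phi(u/z)\,\nu(du)=C_+\int_0^\infty\!\!\int_{S^{d-1}}\phi(aw)\,\Sigma(dw)\frac{da}a
\end{equation}
for all $\phi\in C_c(\R^d\setminus\{0\})$. In particular,
\begin{equation}\label{radial}
\lim_{z\to\infty}\nu(r_1z<|u|<r_2z)=C_+\log(r_2/r_1),\qquad 0<r_1<r_2 .
\end{equation}
Their 2008 preprint assumes either $\E[A^\delta+A^{-\delta}+|B|^\delta]<\infty$, or logarithmic moments of order $4+\eps$ together with conditions involving an invariant half-space. Kolesko \cite{Ko} extended the theorem to similarities, and for $d=1$ Brofferio and Buraczewski \cite{BB} proved it under \eqref{old} alone. As far as we know, every earlier proof of \eqref{full} needs at least \eqref{old}. Alsmeyer and Iksanov \cite{AI} went beyond \eqref{old} for $d=1$ and $B\ge0$, but their results concern recurrence and uniqueness, not the tail. The recent papers \cite{GMX,ABP} treat positive or proximal matrices $A$, which we do not consider.

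\medskip

We determine what is actually needed for \eqref{full}, and what replaces it when $\xi$ has heavy tails. Hypothesis {\bf(O)} will mean that
\begin{itemize}
\item $\limsup S_n=+\infty$ and $\liminf S_n=-\infty$ a.s.;
\item $\P[Ax+B=x]<1$ for every $x\in\R^d$.
\end{itemize}
The first item holds in the critical case, but it does not require $\E|\xi|<\infty$. Let
\[
T=\inf\{n\ge1:S_n\ge0\},\qquad L=\inf\{n\ge1:S_n<0\},\qquad m=\E S_T\in(0,\infty].
\]
Denote by $U$ and $V$ the renewal measures, including the term $\delta_0$, of the ladder heights $S_T$ and $-S_L$. Put $U(t)=U[0,t]$ and $V(t)=V[0,t]$; both vanish for $t<0$. Our integral test is
\begin{equation*}
\E\Big[V\big(\log|B|\big)\,U\big(\log(|B|/A)\big)\Big]<\infty .\tag*{\bf(J)}
\end{equation*}
It holds with no condition on $A$ if $|B|\le C\max(1,A)$. It also holds if $\E[\beta^+(\beta^++\xi^-)]<\infty$. Both facts are checked in Section \ref{s3}.

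Let $\mu_+$ be the law of $g_1\cdots g_T$ and $\mu_-$ the law of $g_L\cdots g_1$. Take independent i.i.d.\ sequences $(Q_k,M_k)$ with law $\mu_+$ and $(Q'_j,M'_j)$ with law $\mu_-$, and set
\begin{equation}\label{series}
Z_-=\sum_{j\ge1}M'_1\cdots M'_{j-1}Q'_j,\qquad Z_+=\sum_{k\ge1}\frac{Q_k}{M_1\cdots M_k},\qquad W=Z_-+Z_+ .
\end{equation}
Whenever the first series converges, we denote by $\pi$ the law of $Z_-$ and define
\begin{equation}\label{nu}
\nu=\sum_{k\ge0}\mu_+^{*k}*\pi .
\end{equation}
By duality, this is the construction used in \cite{BBE}.

\begin{thm}\label{t1}
Assume {\bf(O)} and {\bf(J)}. Then the series \eqref{series} converge absolutely and $W\ne0$ a.s., and $\nu$ is the only invariant Radon measure up to a factor. Let $\Sigma$ be the law of $W/|W|$.
\begin{itemize}
\item[(i)] We have $\sup_y\nu(|u-y|\le z)\le U(\log z)+C$, and for $\theta\in C(S^{d-1})$
\begin{equation}\label{ball}
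\lim_{z\to\infty}\frac1{U(\log z)}\int_{0<|u|\le z}\theta(u/|u|)\,\nu(du)=\Sigma(\theta).
\end{equation}
\item[(ii)] If $\xi$ is aperiodic, then \eqref{full} holds with $C_+=1/m$, the limit being zero if $m=\infty$. If $\xi$ has period $p$, then
\[
\lim_{n\to\infty}\int\phi(e^{-np}u)\,\nu(du)=\frac pm\sum_{k\in\Z}\E\phi(e^{kp}W),\qquad \phi\in C_c(\R^d\setminus\{0\}),
\]
and $\nu(z<|u|<e^{kp}z)\to kp/m$ as $z\to\infty$, for each $k\ge1$.
\item[(iii)] Let $\xi$ be aperiodic, centered, and in the domain of attraction of a stable law of index $\alpha\in(1,2]$. Put $\gamma=\alpha\lim_n\P[S_n>0]$. Then for $\phi\in C_c(\R^d\setminus\{0\})$
\[
\lim_{z\to\infty}\frac{\log z}{U(\log z)}\int\phi(u/z)\,\nu(du)=\gamma\int_0^\infty\!\!\int_{S^{d-1}}\phi(aw)\,\Sigma(dw)\frac{da}a .
\]
\end{itemize}
\end{thm}

When the variance is finite, the answer takes a simple form.

\begin{thm}\label{t2}
Assume {\bf(O)}, and let $\xi$ be aperiodic with $\E\xi^2<\infty$. The following are equivalent:
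\begin{itemize}
\item[(a)] $\E(\log^+|B|)^2<\infty$;
\item[(b)] some invariant Radon measure satisfies \eqref{full} with $0<C_+<\infty$;
\item[(c)] some invariant Radon measure $\lambda\ne0$ satisfies
\begin{equation}\label{annuli}
\sup_{z>0}\lambda(z<|u|\le ez)<\infty .
\end{equation}
\end{itemize}
\end{thm}

For every oscillating walk, {\bf(J)} is the weakest condition on $(|B|,A)$ that yields the conclusion of Theorem \ref{t1}.

\begin{thm}\label{t3}
Suppose that $S_n$ oscillates and {\bf(J)} fails. Fix a unit vector $v$. Then there is a Borel function $\sigma:[0,\infty)\to\{-1,1\}$ such that the recursion driven by $(\sigma(|B|)|B|v,A)$ has no invariant Radon measure $\lambda$ which satisfies both $\sup_y\lambda(|u-y|\le z)=O(U(\log z))$ and \eqref{ball} for a finite measure $\Sigma\neq0$. In particular, if $m<\infty$, none of its invariant Radon measures satisfies \eqref{full} with $0<C_+<\infty$.
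\end{thm}

For the radial limit there is a criterion which involves no change of signs. Let
\[
\kappa(t)=\E\big[(t+\xi^-)\,(1\wedge|B|e^{-t})\big].
\]

\begin{thm}\label{t4}
Assume {\bf(O)}, and let $\xi$ be aperiodic with $m<\infty$. An invariant Radon measure satisfying \eqref{radial} with $0<C_+<\infty$ exists if and only if
\begin{equation*}
\lim_{t\to\infty}\int\kappa(t+y)\,V(dy)=0 .\tag*{\bf(K)}
\end{equation*}
It is then a multiple of \eqref{nu}, for which $C_+=1/m$.
\end{thm}

An example at the end of Section \ref{s5} satisfies {\bf(K)} but not {\bf(J)}. There \eqref{full} holds for some directions of $B$ and fails for others, so the signs in Theorem \ref{t3} cannot be dispensed with.

\medskip

In Section \ref{s2} we prove a concentration estimate that needs no moments, and deduce the upper bound and uniqueness. Section \ref{s3} shows that {\bf(J)} controls both series \eqref{series}; for the general theory of such series see \cite{GM}. The limits are obtained in Section \ref{s4}, by an argument in the spirit of Goldie's implicit renewal theory \cite{Go}. Section \ref{s5} contains the converse statements, which use the Poisson equation of \cite{Bu,BBD}. The stable case is left to Appendix \ref{app}. The reduction of the Poisson equation to a renewal equation for ladder heights comes from \cite{DL} and was applied to this problem in \cite{Ko,BB}. Ladder times are also the main tool of \cite{CGGH}, for a particular recursion on the line.

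\section{Upper bound and uniqueness}\label{s2}

Put $\Pi_k=M_1\cdots M_k$, and let $Y_0=Z_-$ and $Y_k=M_kY_{k-1}+Q_k$. Then
\begin{equation}\label{Y}
\nu(f)=\sum_{k\ge0}\E f(Y_k),\qquad Y_k=\Pi_kW_k,\qquad W_k=Z_-+\sum_{i=1}^kQ_i/\Pi_i .
\end{equation}
This section is devoted to the following result.

\begin{thm}\label{upper}
Assume {\bf(O)} and that $Z_-$ converges a.s. Then $\nu$ is the only invariant Radon measure up to a factor, and $\pi$ charges no point and no sphere. Moreover, there is $C$ such that for all $t\in\R$ and $y\in\R^d$
\begin{equation}\label{ub}
\sum_{k\ge0}\P\big[|Y_k-y|\le e^t,\ \Pi_k>e^t\big]\le C,\qquad \nu(|u-y|\le e^t)\le U(t)+C .
\end{equation}
\end{thm}

\subsection{Ladder variables}
We collect some standard facts; see \cite[Ch.~XI, XII]{F} and \cite{BB}. Reversing the order of $g_1,\dots,g_n$ gives
\begin{equation}\label{dual}
\begin{split}
\cU&:=\sum_{k\ge0}\mu_+^{*k}=\sum_{n\ge0}\P[g_n\cdots g_1\in\cdot\,,\ L>n],\\
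\cV&:=\sum_{j\ge0}\mu_-^{*j}=\sum_{n\ge0}\P[g_1\cdots g_n\in\cdot\,,\ T>n].
\end{split}
\end{equation}
Cutting $g_1\cdots g_n$ at the last maximum of $S_0,\dots,S_n$ gives the first identity below. Adding one step in \eqref{dual} gives the other two:
\begin{equation}\label{WH}
\sum_{n\ge0}\mu^{*n}=\cU*\cV,\qquad \cU+\mu_-=\delta_{\rm id}+\mu*\cU,\qquad \cV+\mu_+=\delta_{\rm id}+\cV*\mu .
\end{equation}
Evaluating the last two on $\{\log a\le x\}$ and $\{\log a\ge-x\}$, we get $\E U(x-\xi)=U(x)$ and $\E V(x+\xi)=V(x)$ for $x\ge0$. Hence $U(\xi^-)$ and $V(\xi^+)$ are integrable, and
\begin{equation}\label{harm}
\E[U(-S_n);T>n]\le U(0),\qquad \E[V(S_n);L>n]\le V(0).
\end{equation}

The functions $U$ and $V$ are unbounded and subadditive on $[0,\infty)$, and the corresponding measures are uniformly bounded on unit intervals. The variable $N(t)=\#\{k\ge0:\Pi_k\le e^t\}$ satisfies
\begin{equation}\label{N}
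\E N(t)=U(t),\qquad \E N(t)^2\le2U(t)^2 .
\end{equation}
Finally, the laws of $\xi$, $S_T$ and $S_L$ are related by the Wiener--Hopf identity
\begin{equation}\label{WHR}
\delta_0-P_\xi=(\delta_0-P_{S_T})*(\delta_0-P_{S_L}).
\end{equation}
Taking Fourier transforms shows that $S_T$ and $\xi$ generate the same closed subgroup of $\R$.

\begin{lem}\label{nofix}
Under {\bf(O)}, neither $\mu_+$ nor $\mu_-$ has an almost surely fixed point.
\end{lem}
\begin{proof}
Suppose that $\mu_+$ fixes $x$. Since $T=1$ on $\{A_1\ge1\}$, $\mu$-almost every $(b,a)$ with $a\ge1$ fixes $x$. Given $g_1$ with $A_1<1$, the event $A_2,\dots,A_T\ge1$ has positive probability, and on it $x=g_1\cdots g_Tx=g_1x$. So $\mu$ fixes $x$, which is excluded. The argument for $\mu_-$ is the same, with $\{a\ge1\}$ and $\{a<1\}$ exchanged.
\end{proof}

\subsection{A concentration estimate}
Write $a(h)$ for the dilation factor of $h\in G$. The next proof is a symmetrization of Littlewood--Offord type.

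\begin{lem}\label{conc}
Let $h_1,h_2,\dots$ be i.i.d.\ in $G$, with no almost surely fixed point. Suppose that $a(h_1)\ge1$ a.s.\ and $\P[a(h_1)>1]>0$. For each $r>0$ there are $C$ and $q<1$ such that
\[
\P\big[|h_1\cdots h_kx-y|\le r\big]\le Cq^k\qquad\text{for all }x,y\in\R^d,\ k\ge0 .
\]
\end{lem}
\begin{proof}
The vector $c_i=h_{2i}h_{2i-1}u-h_{2i-1}h_{2i}u$ does not depend on $u$. If $a(h_1)>1$ and $c_1=0$, then $h_2$ fixes the unique fixed point of $h_1$, and this has conditional probability less than one. So for some $\delta\in(0,1)$ the conditions
\[
a(h_{2i-1}h_{2i})\ge1+\delta,\qquad \delta\le|c_i|\le1/\delta
\]
hold with positive probability. Call $i$ \emph{good} if they do.

For each $i\le k/2$, exchange $h_{2i-1}$ and $h_{2i}$ according to an independent fair coin $\eps_i\in\{0,1\}$. This preserves the law of the sequence, and it adds to $h_1\cdots h_kx$ the vector $\sum_i\eps_iv_i$, where $v_i=a(h_1\cdots h_{2i-2})c_i$.

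Choose $l$ with $(1+\delta)^{l-1}\delta^2\ge\max(3,5r)$, and select the $l$-th, $2l$-th, \dots\ good index. The selected $v_i$ have length at least $5r$, and each is at least three times as long as the preceding one. Sums over distinct subsets of them are therefore more than $2r$ apart. Given all $h_j$ and the coins that were not selected, the probability in question is thus at most $2^{-\lfloor n/l\rfloor}$, where $n$ is the number of good $i\le k/2$. Since $n$ is binomial, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
{\bf Step 1. The bounds.} Let $h_k$ be i.i.d.\ with law $\mu_+$, and let $\tau$ be the first $k\ge0$ with $a(h_1\cdots h_k)>e^t$. If $k\ge\tau$ and $|h_1\cdots h_kx-y|\le e^t$, then
\[
|h_{\tau+1}\cdots h_kx-(h_1\cdots h_\tau)^{-1}y|\le1 .
\]
By the strong Markov property and Lemmas \ref{nofix} and \ref{conc}, the expected number of such $k$ is bounded uniformly in $x,y,t$. As $h_1\cdots h_k$ and $h_k\cdots h_1$ have the same law, integration against $\pi(dx)$ gives \eqref{ub}. So $\nu$ is Radon. It is invariant by the second identity in \eqref{WH}, because $\mu_-*\pi=\pi$.

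\smallskip\noindent
{\bf Step 2. Spheres.} Suppose that $\pi$ charges a point or a round sphere of some dimension, and take the least such dimension. Distinct spheres of that dimension (distinct points, if it is zero) intersect in $\pi$-null sets, so a finite nonempty family of them has maximal mass. Since $\mu_-*\pi=\pi$, $\mu_-$-almost every map permutes this family. It then fixes the barycenter of the centers, contrary to Lemma \ref{nofix}.

\smallskip\noindent
{\bf Step 3. Local contraction.} Fix $x\in\R^d$ and $r,\delta>0$. By \eqref{WH},
\[
\sum_n\P\big[|X_n^x|\le r,\ e^{S_n}\ge\delta\big]=\sum_{k,j}\iint\1_{\{|hh'x|\le r,\ a(hh')\ge\delta\}}\,\mu_+^{*k}(dh)\,\mu_-^{*j}(dh').
\]
Fixing $h'$ and using Lemma \ref{conc}, we bound the term $(k,j)$ by $Cq^k$. On the same event $|h'^{-1}(h^{-1}0)-x|\le r/\delta$. Fixing $h$ and applying Lemma \ref{conc} to the image of $\mu_-$ under inversion, we also bound the term by $Cq^j$. Since $\sum_{k,j}q^{\max(k,j)}<\infty$, we conclude that
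\begin{equation}\label{lc}
e^{S_n}\1_{\{|X_n^x|\le r\}}\to0\quad\text{a.s.}
\end{equation}

\noindent
{\bf Step 4. Uniqueness.} We deduce it from \eqref{lc} along the lines of \cite{BBE,Br,PW}. Let $L_j$ be the successive strict descending ladder times, and let $X_n$ be the chain started from an independent $X_0$ with law $\pi$. For $f\in C_c(\R^d)$ the sums $\sum_{L_j\le n<L_{j+1}}f(X_n)$ have mean $\nu(f)$, by \eqref{dual}. They form a stationary ergodic sequence, since the series $Z_-$ represents them as a factor of a two-sided i.i.d.\ sequence of excursions. Thus
\begin{equation}\label{birk}
\frac1j\sum_{n<L_j}f(X_n)\to\nu(f)\quad\text{a.s.}
\end{equation}
Let $f_1\in C_c(\R^d)$ be nonnegative and equal to $1$ within distance $1$ of the support of $f$. We have $X_n^x-X_n=e^{S_n}(x-X_0)$, so \eqref{lc}, applied to both chains, gives $|f(X_n^x)-f(X_n)|\le o(1)f_1(X_n)$ a.s.\ for large $n$. Hence \eqref{birk} holds for $X_n^x$, for every $x$.

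Let $\lambda$ be any invariant Radon measure, and choose $0\le f_0\in C_c(\R^d)$ with $\nu(f_0)>0$. For every $x$, almost surely, $\sum_nf_0(X_n^x)=\infty$, and the ratio of the ergodic sums of $f$ and $f_0$ tends to $\nu(f)/\nu(f_0)$ along $(L_j)$. By Hopf's ratio ergodic theorem \cite[Ch.~3]{Kr}, this ratio has a limit $R$ almost everywhere for the path measure with initial distribution $\lambda$, and the integral of $Rf_0(X_0)$ equals $\lambda(f)$. So $\lambda(f)=\lambda(f_0)\nu(f)/\nu(f_0)$.
\end{proof}

\section{The integral test and the two series}\label{s3}

Define
\begin{align*}
J_-&=\E\iint_{y>x+\xi}\big(1\wedge|B|e^{-y}\big)\,U(dx)V(dy),\\
J_+&=\E\iint_{y\le x+\xi}\big(1\wedge|B|e^{-x-\xi}\big)\,U(dx)V(dy).
\end{align*}

\begin{prop}\label{conv}
If $S_n$ oscillates, then
\[
\sum_{j\ge1}\E\big[1\wedge M'_1\cdots M'_{j-1}|Q'_j|\big]\le J_-,\qquad \sum_{k\ge1}\E\big[1\wedge|Q_k|/\Pi_k\big]\le J_+ .
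\]
Thus $Z_\pm$ converges absolutely a.s.\ when $J_\pm<\infty$. Under {\bf(J)} both $J_-$ and $J_+$ are finite.
\end{prop}

\begin{proof}
The translation part of $g_L\cdots g_1$ is $\sum_{n\le L}e^{S_L-S_n}B_n$. The variable $e^{S_{L_j}-S_L}$ is independent of it and has the law of $M'_1\cdots M'_{j-1}$. So the first sum is at most
\[
\sum_{n\ge1}\E\Big[\sum_{j\ge1}1\wedge e^{S_{L_j}-S_n}|B_n|\,;\ L\ge n\Big].
\]
Suppose that $L\ge n$ and $S_{n-1}=x$. The numbers $y=S_n-S_{L_j}$, $j\ge1$, are then exactly those descending ladder heights of the walk restarted at time $n$ (the initial height $0$ included) for which $y>x+\log A_n$. By \eqref{dual}, $\sum_n\P[S_{n-1}\in dx,L\ge n]=U(dx)$. The last display therefore equals $J_-$.

In the same way, if $T_k$ are the weak ascending ladder times, the second sum is at most
\[
\sum_{n\ge1}\E\Big[\sum_{k\ge1}1\wedge e^{S_{n-1}-S_{T_k}}|B_n|\,;\ T\ge n\Big].
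\]
If $T\ge n$ and $S_{n-1}=-y$, the numbers $x=S_{T_k}-S_n$ are the weak ascending ladder heights of the restarted walk with $x+\log A_n\ge y$. This gives $J_+$.

Since $1\wedge e^{-v}=\int_0^\infty e^{-s}\1_{\{v\le s\}}ds$,
\begin{align*}
J_-+J_+&=\E\iint1\wedge e^{\beta-\max(y,x+\xi)}\,U(dx)V(dy)\\
&=\int_0^\infty e^{-s}\,\E\big[V(\beta+s)U(\beta+s-\xi)\big]ds .
\end{align*}
By subadditivity this is at most $C\,\E[V(\hat\beta)U(\hat\beta-\xi)]$, where $\hat\beta=\max(\beta,\xi^+)$. For every $c\ge0$,
\begin{equation}\label{free}
\E\big[V(c+\xi^+)U(c+\xi^-)\big]\le U(c)\,\E V(c+\xi^+)+V(c)\,\E U(c+\xi^-)<\infty .
\end{equation}
The case $c=0$ and {\bf(J)} now give $J_-+J_+<\infty$.
\end{proof}

By \eqref{free}, the event $\{|B|\le e^c\max(1,A)\}$ always makes a finite contribution to {\bf(J)}. As $U$ and $V$ grow at most linearly, {\bf(J)} also follows from $\E[\beta^+(\beta^++\xi^-)]<\infty$.

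We need one more consequence of {\bf(O)} and {\bf(J)}. By \eqref{ub}, for $w>0$,
\[
\int\Big(1\wedge\frac w{|u|}\Big)\nu(du)=\int_0^\infty e^{-s}\nu(|u|\le we^s)\,ds\le C+\int(1\wedge we^{-x})\,U(dx).
\]
Write $(Q,M)=(Q_1,M_1)$. Taking $w=|Q|/M$ and using Proposition \ref{conv}, we get
\begin{equation}\label{dom}
\int\E\Big[1\wedge\frac{|Q|}{M|u|}\Big]\nu(du)\le C+J_+<\infty .
\end{equation}

\section{Proofs of Theorems \ref{t1} and \ref{t4}: existence of the limit}\label{s4}

Assume {\bf(O)} and {\bf(J)}. Proposition \ref{conv} and Theorem \ref{upper} give the convergence of \eqref{series}, uniqueness, and the upper bound in (i). The measure $\nu$ has no atoms, because $\pi$ has none. As $Z_-$ and $Z_+$ are independent, the law of $|W|$ has no atoms either, and in particular $W\neq0$ a.s. The limits in (i) and (ii) come from the next lemma.

\begin{lem}\label{key}
Assume {\bf(O)} and {\bf(J)}. Let $\Phi_t$ be uniformly bounded functions on $\R^d\setminus\{0\}$, each vanishing outside a bounded set, such that
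\begin{equation}\label{lip}
|\Phi_t(u)-\Phi_t(u')|\le C\,|u-u'|/|u|
\end{equation}
with $C$ independent of $t$. Suppose that $\Phi_t\to\Phi$ pointwise along a sequence $t\to\infty$, and that $\Phi(M\,\cdot)=\Phi$ a.s. Then, along this sequence,
\[
\int\big(\Phi_t(u)-\E\Phi_t(Mu)\big)\nu(du)\to\E\Phi(W).
\]
\end{lem}
\begin{proof}
Since $\nu=\pi+\mu_+*\nu$, the integral equals
\[
\pi(\Phi_t)+\int\E\big[\Phi_t(Mu+Q)-\Phi_t(Mu)\big]\nu(du).
\]
By \eqref{lip} and \eqref{dom}, dominated convergence applies. In view of \eqref{Y} the limit is
\[
\E\Phi(Y_0)+\sum_{k\ge0}\E\big[\Phi(Y_{k+1})-\Phi(Y_k)\big]=\lim_{k\to\infty}\E\Phi(W_k).
\]
This equals $\E\Phi(W)$, because $\Phi$ is bounded and continuous on $\R^d\setminus\{0\}$.
\end{proof}

We will use the Lipschitz cutoffs $\chi_w(u)=w^{-1}\int_0^w\1_{\{|u|\le e^{-s}\}}ds$, $w>0$, and we write $\chi=\chi_1$.

\begin{proof}[Proof of Theorem \ref{t1}, parts (i) and (ii)]
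{\bf Step 1.} It suffices to prove \eqref{ball} for Lipschitz $\theta\ge0$. Let $\Phi_t(u)=\chi(e^{-t}u)\theta(u/|u|)$ and $H(t)=\nu(\Phi_t)$. By Lemma \ref{key},
\[
D(t):=H(t)-\E H(t-S_T)\to\Sigma(\theta).
\]
Iterate this equation up to the first $k$ with $\Pi_k>e^t$. Since $H$ is bounded on $(-\infty,0]$, we obtain
\[
H(t)=\int_{[0,t]}D(t-x)\,U(dx)+O(1).
\]
Now $U(t)\to\infty$, while $U(t)-U(t-c)$ is bounded for each $c$. Hence $H(t)/U(t)\to\Sigma(\theta)$. For $z=e^t$ the integral in \eqref{ball} lies between $H(t)$ and $H(t+1)$, so (i) is proved.

\smallskip\noindent
{\bf Step 2.} For (ii) we may take $\phi\in C_c^1(\R^d\setminus\{0\})$. Put $\Phi_t(u)=\int\phi(e^{x-t}u)U(dx)$, so that
\[
\Phi_t(u)-\E\Phi_t(Mu)=\phi(e^{-t}u).
\]
Only an interval of values $x$ of fixed length contributes to $\Phi_t(u)$. So $|\Phi_t|\le C$ and $|\nabla\Phi_t(u)|\le C/|u|$, which gives \eqref{lip}. By the renewal theorem, $\Phi_t(u)\to m^{-1}\int_0^\infty\phi(au)\,da/a$ in the aperiodic case. In the periodic case $\Phi_{np}(u)\to(p/m)\sum_k\phi(e^{kp}u)$. Lemma \ref{key} yields both limits.

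The periodic limit measure charges no sphere centered at $0$, and it gives mass $kp/m$ to every annulus $\{r<|u|<e^{kp}r\}$. The last assertion of (ii) follows by passing to subsequences along which $\log z$ converges modulo $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}: sufficiency]
Assume {\bf(K)}. Since $U(y-\xi)\le C(1+y+\xi^-)$, we have $J_-\le Ce^t\int\kappa(t+y)V(dy)<\infty$ for large $t$. So Theorem \ref{upper} applies. Let
\[
F_w(t)=\int\chi_w(e^{-t}u)\,\nu(du),\qquad f_w(t)=w^{-1}\nu(e^{t-w}<|u|\le e^t),
\]
so that $F_w$ is a primitive of $f_w$. As in Lemma \ref{key},
\begin{multline*}
F_w(t)-\E F_w(t-S_T)=\E\chi_w(e^{-t}Z_-)\\
+\E\int\big[\chi_w(e^{-t}(Mu+Q))-\chi_w(e^{-t}Mu)\big]\nu(du).
\end{multline*}
The last integrand is $O(1\wedge e^{-t}|Q|)$ and vanishes outside two balls of radius $e^t$. By \eqref{ub} and \eqref{dual}, for $t\ge1$ the modulus of its contribution is at most
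\[
Ct\,\E\big[1\wedge e^{-t}|Q|\big]\le Ct\int\E\big[1\wedge|B|e^{-t-y}\big]V(dy)\le C\int\kappa(t+y)V(dy).
\]
Therefore
\[
\int_0^\infty f_w(t-s)\,\P[S_T>s]\,ds=F_w(t)-\E F_w(t-S_T)\to1 .
\]
In particular $F_w$ has bounded increments over unit intervals. Since $wf_w(t)\le F_w(t+w)-F_w(t-w)$, the function $f_w$ is bounded. The kernel $\P[S_T>s]\1_{\{s\ge0\}}$ has integral $m$, and by aperiodicity its Fourier transform has no zeros. Wiener's Tauberian theorem gives $\int_{t+a}^{t+b}f_w\to(b-a)/m$ for all $a<b$. This integral lies between $\nu(e^{t+a}<|u|\le e^{t+b-w})$ and $\nu(e^{t+a-w}<|u|\le e^{t+b})$. Letting $w\to0$, we get \eqref{radial} with $C_+=1/m$.
\end{proof}

\section{Necessity of the conditions}\label{s5}

Here we start from an arbitrary invariant Radon measure $\lambda$, and we assume neither recurrence nor uniqueness. Let $\Gamma_\lambda(t)=\sup_y\lambda(|u-y|\le e^t)$.

\begin{lem}\label{gamma}
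Let $h$ be a random element of $G$ with no almost surely fixed point. If $\lambda\ne0$ is invariant under the law of $h$ and $\Gamma_\lambda$ is finite, then $\Gamma_\lambda(t)\le\E\Gamma_\lambda(t-\log a(h))$, and $\Gamma_\lambda$ is not constant.
\end{lem}
\begin{proof}
The preimage under $h$ of a ball of radius $e^t$ is a ball of radius $e^t/a(h)$, which gives the inequality. If $\Gamma_\lambda$ were constant, it would equal the total mass of $\lambda$, and arbitrarily small balls would carry almost all of this mass. Then $\lambda$ would be concentrated at one point, and $h$ would fix that point.
\end{proof}

\subsection{Ladder heights with finite mean}
Suppose that $\lambda$ satisfies \eqref{annuli}, and put $F(t)=\int\chi(e^{-t}u)\lambda(du)$. This function is nondecreasing and Lipschitz. A ball of radius $e^t$ with center $y$ lies either in $\{|u|\le3e^t\}$ or in $\{|y|/2\le|u|\le3|y|/2\}$. Hence
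\begin{equation}\label{GF}
\sup_t|\Gamma_\lambda(t)-F(t)|<\infty .
\end{equation}

\begin{prop}\label{nec}
Assume {\bf(O)} and $m<\infty$. Let $\lambda$ be an invariant Radon measure satisfying \eqref{annuli} and $\liminf_{t\to\infty}F(t)/t>0$. Then $\int\kappa(t+y)V(dy)<\infty$ for large $t$. If $\lambda$ also satisfies \eqref{radial}, then {\bf(K)} holds.
\end{prop}

\begin{proof}
{\bf Step 1. The Poisson equation.} We have $\E\xi^+\le m$, so oscillation forces $\E|\xi|<\infty$. The functions
\[
\psi(t)=\E F(t-\xi)-F(t),\qquad D(t)=F(t)-\E F(t-S_T)
\]
are therefore bounded. Apply \eqref{WHR} to $F\wedge n$ and let $n\to\infty$. Dominated convergence gives
\begin{equation}\label{pois}
\psi(t)=\E D(t-S_L)-D(t).
\end{equation}
By invariance, $\psi(t)=\E\int[\chi(e^{-t}Au)-\chi(e^{-t}(Au+B))]\lambda(du)$. If $|B|>2e^t$, the second term of the integrand is supported in $\{|B|/2\le|Au|\le3|B|/2\}$. If $|B|\le2e^t$, the integrand is at least $-C|B|e^{-t}$, and it is nonnegative outside $\{e^{t-1}<|Au|\le3e^t\}$. So \eqref{annuli} yields
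\begin{equation}\label{psi}
\psi(t)\ge\E\big[F(t-\xi);\,|B|>2e^t\big]-C\,\E\big[1\wedge|B|e^{-t}\big].
\end{equation}

\noindent
{\bf Step 2. Absorbing the negative term.} Put $\tilde\psi(t)=\int_0^\infty e^{-s/2}\psi(t-s)\,ds$, define $\tilde D$ likewise, and let $\omega_t=1\wedge e^{(\beta-t)/2}$. We have $\int_0^\infty e^{-s/2}(1\wedge e^{\beta-t+s})\,ds\le4\omega_t$. In the positive term of \eqref{psi} we keep only those $s$ with $1\le s-(t-\beta)^+\le2$. This gives
\[
\tilde\psi(t)\ge\E\Big[\omega_t\Big(e^{-1}F\big((t\wedge\beta)-2-\xi\big)-C\Big)\Big].
\]
On the event $\{\beta>t/2,\ \xi<t/4\}$ the argument of $F$ is at least $t/4-2+\xi^-$. For large $t$ the factor multiplying $\omega_t$ is then at least $c(t+\xi^-)$, with $c>0$. Off this event the factor is at least $-C$, and either $\omega_t\le e^{-t/4}$ or $\xi\ge t/4$. Since $\omega_t\ge1\wedge|B|e^{-t}$, we obtain for large $t$
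\begin{equation}\label{low}
c\,\kappa(t)\le\tilde\psi(t)+CR(t),\qquad R(t)=te^{-t/4}+t\,\P[4\xi\ge t].
\end{equation}

\noindent
{\bf Step 3. Summation.} By \eqref{dual}, $m=\int\E(\xi-y)^+V(dy)\ge\frac12\E[\xi^+V(\xi/2)]$. Thus $\E[\xi^+V(4\xi)]<\infty$, and $\int R(t+y)V(dy)\to0$ as $t\to\infty$. Evaluate \eqref{low} at the points $t-S_{L_j}$, $j\ge0$, take expectations and add. By \eqref{pois} the terms with $\tilde\psi$ telescope, so
\[
c\int\kappa(t+y)V(dy)\le\limsup_{s\to\infty}\tilde D(s)-\tilde D(t)+o(1).
\]
The right side is bounded. Under \eqref{radial} we have $D(t)\to C_+m$, and the right side tends to zero.
\end{proof}

Since \eqref{radial} with $0<C_+<\infty$ implies the other hypotheses of Proposition \ref{nec}, the proof of Theorem \ref{t4} is complete.

\begin{proof}[Proof of Theorem \ref{t2}]
Here $\E\xi=0$, and both $m$ and $\E|S_L|$ are finite \cite[XVIII.5]{F}. Condition (a) gives $\E[\beta^+(\beta^++\xi^-)]<\infty$, hence {\bf(J)}, hence (b). Clearly (b) implies (c).

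Assume (c), and write $\Gamma=\Gamma_\lambda$. We first show that $F$ grows linearly. Up to a factor, the kernel $r(x)=\E(x-\xi)^+-x^+$ is the one used in \cite{BBD}. It is nonnegative, continuous, integrable, monotone on each half-line, and positive at $0$. By \eqref{GF}, the Stieltjes measure $d\Gamma$ is uniformly bounded on unit intervals. So $I(t)=\int r(t-x)\,d\Gamma(x)$ is finite, and Fubini's theorem gives
\[
I(t_2)-I(t_1)=\int_{t_1}^{t_2}\big(\E\Gamma(s-\xi)-\Gamma(s)\big)ds .
\]
By Lemma \ref{gamma}, $I$ is nondecreasing and not identically zero. Thus $I(t)\ge c>0$ for large $t$. If $l$ is large, the region $|t-x|>l$ contributes at most $c/2$ to $I(t)$, for every $t$. Then $d\Gamma[t-l,t+l]\ge c/(2r(0))$ for large $t$, and \eqref{GF} gives $\liminf F(t)/t>0$.

Proposition \ref{nec} now shows that $\E\int_{[0,\beta-t]}y\,V(dy)<\infty$ for some $t$. As $\int_{[0,b]}y\,V(dy)\sim b^2/(2\E|S_L|)$, this is (a).
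\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{t3}]
For a sequence $\sigma\in\{-1,1\}^{\{0,1,\dots\}}$ let $B^\sigma=\sigma(\lfloor|B|\rfloor)|B|v$. A superscript $\sigma$ refers to the recursion driven by $(B^\sigma,A)$, and a superscript $+$ to the case $\sigma\equiv1$. All these recursions are built from the same random variables. They satisfy {\bf(O)}: a fixed point would give $|B|\le C\max(1,A)$, and hence {\bf(J)}. Suppose that each of them has an invariant Radon measure with the two stated properties. We will deduce {\bf(J)}.

\smallskip\noindent
{\bf Step 1. The series $Z_-^+$ converges.} In this step $\mu$, $\mu_\pm$ and $\cU$ refer to $\sigma\equiv1$. Let $\lambda\ne0$ be invariant, with $\Gamma_\lambda\le CU$ on $[0,\infty)$, and let $K$ be a ball of radius $e^t\ge1$. The process $\lambda((g_1\cdots g_n)^{-1}K)$ is a nonnegative martingale. Stop it at $T\wedge n$ and let $n\to\infty$. We find that $\rho=\lambda-\mu_+*\lambda$ is a nonnegative measure and, by subadditivity and \eqref{harm},
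\[
\rho(K)\le C\limsup_{n\to\infty}\E[U(t-S_n);T>n]\le CU(0).
\]
So $\rho$ is finite. Iterating, $\lambda=\cU*\rho+\lambda_\infty$, where $\lambda_\infty$ is the decreasing limit of $\mu_+^{*k}*\lambda$ and is $\mu_+$-invariant. A nondecreasing function $\Gamma$ with $\Gamma(t)\le\E\Gamma(t-S_T)$ for all $t$ is constant. Hence $\lambda_\infty=0$ by Lemma \ref{gamma}.

It follows that $\rho\ne0$, and \eqref{WH} gives $\mu_-*\rho=\rho$. Since $M'_1\cdots M'_j\to0$, the partial sums of $Z_-^+$ converge in law to the normalized measure $\rho$. They are monotone along $v$, so they converge a.s.

Consequently every $Z_-^\sigma$ converges absolutely. By Theorem \ref{upper}, the given invariant measures are multiples of the measures $\nu^\sigma$ of \eqref{nu}. These live on $\R v$, which we identify with $\R$.

\smallskip\noindent
{\bf Step 2. The series $Z_+^+$ converges.} Otherwise $W_k^+\to\infty$ a.s., by the zero-one law. Let
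\[
n_\pm^\sigma(t)=\E\,\#\{k\ge0:\ \Pi_k\le e^t,\ \pm W_k^\sigma\ge0\}.
\]
Suppose that $\sigma$ is eventually $1$. Then $B^+-B^\sigma$ is bounded, so $W_k^+-W_k^\sigma$ converges by Proposition \ref{conv}, and $W_k^\sigma\to+\infty$. By \eqref{N} the variables $N(t)/U(t)$ are uniformly integrable, so $n_-^\sigma(t)/U(t)\to0$. Likewise $n_+^\sigma(t)/U(t)\to0$ if $\sigma$ is eventually $-1$.

By Step 1, $W_k^\sigma$ is a.s.\ continuous in $\sigma$ for the product topology. Hence $n_\pm^\sigma(t)$ is upper semicontinuous in $\sigma$. For each sign and each $l\ge1$, the set
\[
\{\sigma:\ n_\pm^\sigma(t)<U(t)/l\ \text{ for some }t\ge l\}
\]
is therefore open and dense. By Baire's theorem some $\sigma$ belongs to all these sets. For this $\sigma$, the first bound in \eqref{ub} shows that both $\nu^\sigma[0,e^t]/U(t)$ and $\nu^\sigma[-e^t,0]/U(t)$ have lower limit zero. This contradicts \eqref{ball} with $\Sigma\ne0$.

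\smallskip\noindent
{\bf Step 3. The two convergences imply {\bf(J)}.} We keep $\sigma\equiv1$ and drop the superscript. Thus $B\ge0$, $\nu$ lives on $[0,\infty)$, and $W_k\le W<\infty$. Let $H(t)=\nu[0,e^t]$, and choose $c>0$ with $\P[W>e^c]\le1/8$. By \eqref{Y}, \eqref{N}, the Cauchy--Schwarz inequality and \eqref{ub},
\[
\tfrac12U(t-c)\le\E[N(t-c);W\le e^c]\le H(t)\le U(t)+C,\qquad t\in\R .
\]
Invariance and positivity give $H(t)\le\E[H(t-\xi);\beta\le t]$. So $\psi(t)=\E H(t-\xi)-H(t)$ satisfies $\psi(t)\ge\E[H(t-\xi);\beta>t]$. On the other hand,
\[
\sum_{k<n}\E[\psi(-S_k);T>k]=\E H(-S_{T\wedge n})-H(0)\le\E[H(-S_n);T>n],
\]
which is bounded by \eqref{harm}. Thus $\int\psi\,dV<\infty$. This proves the first of the relations
\begin{equation}\label{halves}
\E\int_{y<\beta}U(y-\xi-c)\,V(dy)<\infty,\qquad \E\int_{x<\beta-\xi}V(x+\xi-c)\,U(dx)<\infty .
\end{equation}
For the second, apply the anti-automorphism $(b,a)\mapsto(b/a,1/a)$ of $G$. It replaces $(\beta,\xi)$ by $(\beta-\xi,-\xi)$. It exchanges the roles of $T$ and $L$, of $U$ and $V$, and of $Z_+$ and $Z_-$. The facts used above, namely \eqref{dual}--\eqref{N} and Step 1 of the proof of Theorem \ref{upper}, do not depend on which ladder time is the strict one. So the same argument gives the second relation, after increasing $c$.

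Now $V(\beta)U(\beta-\xi)$ is the $U\otimes V$-measure of the rectangle $[0,\beta-\xi]\times[0,\beta]$. This rectangle is covered by the two regions measured in \eqref{halves}, the strip $|x+\xi-y|<c$, and the edges $y=\beta$ and $x=\beta-\xi$. Hence
\[
V(\beta)U(\beta-\xi)\le I+C\big(V(\beta)+U(\beta-\xi)\big)
\]
for an integrable variable $I$. Where both factors on the left exceed $4C$, their product is at most $2I$. Elsewhere $|B|\le C'\max(1,A)$, and \eqref{free} applies. So {\bf(J)} holds, a contradiction.

Finally, let $m<\infty$, so that $U(t)\sim t/m$. Then \eqref{full} with $0<C_+<\infty$ implies the bound on balls, by \eqref{GF}, and it implies \eqref{ball} with limit $mC_+\Sigma$, by summing over annuli. This proves the last assertion.
\end{proof}

\noindent{\bf Example.} Let $d=1$. Take $\xi$ centered, aperiodic and bounded above, and take $B>0$ independent of $\xi$, with
\[
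\P[\xi<-t]\sim\P[\beta>t]\sim\frac1{t\log^2t}.
\]
Then $m<\infty$ and $\P[-S_L>t]=\int\P[\xi<-x-t]\,U(dx)\asymp1/\log t$. By Wald's identity, $V(t)\asymp t/\E[t\wedge|S_L|]\asymp\log t$. Since $\E[\beta^+\log(1+\beta^+)]=\infty$, condition {\bf(J)} fails. But $\kappa(t)=O(\log^{-2}t)$, so $\int\kappa(t+y)V(dy)=O(1/\log t)$ and {\bf(K)} holds. As $\nu$ lives on a half-line, Theorem \ref{t4} gives \eqref{full}. After the change of signs provided by Theorem \ref{t3}, the radial limit \eqref{radial} persists and \eqref{full} fails.

\appendix
\section{Proof of Theorem \ref{t1} in the stable case}\label{app}

We work under the assumptions of part (iii). Let $a_n$ be a norming sequence for $S_n$; it is regularly varying with index $1/\alpha$. The limit law of $S_n/a_n$ has a continuous positive density $\varphi$. We use two classical results. First, $U$ is regularly varying with index $\gamma$ \cite{R}. Second, if $\xi$ is not concentrated on a coset of any group $p\Z$, then for each $\delta>0$
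\begin{equation}\label{llt}
a_n\P[|S_n-x|\le\delta]=2\delta\varphi(x/a_n)+o(1)
\end{equation}
uniformly in $x$ \cite{S}. For $0\le\phi\in C_c(\R^d\setminus\{0\})$ let $f_\phi(t)=\int\phi(e^{-t}u)\nu(du)$.

\begin{lem}\label{osc}
For each $\omega\in(0,1)$ there is $\eps>0$ with the following property. For all $\phi$ as above, all $\eta>0$ and all sufficiently large $t$,
\[
f_\phi(t)\ge(1-\omega)f_{(\phi-\eta)^+}(s)\qquad\text{whenever }|s-t|\le\eps t .
\]
\end{lem}
\begin{proof}
Replacing $\mu$ by $\frac12(\mu+\delta_{\rm id})$ keeps $\nu$ invariant and preserves our assumptions, since $U$ and $V$ change only by constant factors. So we may use \eqref{llt}. Choose $\delta>0$ such that $\phi(e^xu+b)\ge(\phi(u)-\eta)^+$ for all $u$ whenever $|x|,|b|\le\delta$.

Take $n=n(t)$ with $a_n\sim c_0t$. By the functional limit theorem we can fix $c_0=c_0(\omega)>0$ so that $\P[\max_{k\le n}|S_k|>t/8]\le\omega/4$ for large $t$. Cutting paths at their last maximum gives
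\[
U(t/8)V(t/4)\ge\sum_{k\le n}\P\Big[\max_{i\le k}|S_i|\le t/8\Big]\ge n/2 .
\]
Hence $n=O(t^2)$ and, by {\bf(J)},
\[
n\,\P[\beta>t/2,\ \xi\le t/4]\le2\,\E\big[V(\beta)U(\beta-\xi);\,\beta>t/2\big]\to0 .
\]
So for large $t$, with probability at least $1-\omega/2$, we have $|g_1\cdots g_k0|\le ne^{5t/8}\le\delta e^t$ for all $k\le n$.

Let $\tau$ be the first $k$ with $|S_k-(t-s)|\le\delta$, and let $\mathcal G(x)=\sum_{k=0}^n\P[|S_k-x|\le\delta]$. The strong Markov property gives $\mathcal G(t-s)\le\P[\tau\le n]\sup_{|y|\le\delta}\mathcal G(y)$. By \eqref{llt}, this supremum is asymptotic to $2\delta\varphi(0)\sum_{k=1}^n1/a_k$, and the last sum is regularly varying with index $1-1/\alpha>0$. Keep in $\mathcal G(t-s)$ only the terms with $k\ge c_1n$, where $0<c_1<1$. Uniformly in $|s-t|\le\eps t$ we get
\[
\P[\tau\le n]\ge\big(1-c_1^{1-1/\alpha}\big)\min\Big\{\frac{\varphi(x)}{\varphi(0)}:\ |x|\le\frac{2\eps}{c_0c_1^{1/\alpha}}\Big\}-o(1).
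\]
Choosing first $c_1$ and then $\eps$, in terms of $\omega$ only, we make this exceed $1-\omega/2$ for large $t$.

Now stop the nonnegative martingale $\int\phi(e^{-t}g_1\cdots g_ku)\nu(du)$ at $\tau\wedge n$, as in \cite[Section 3]{BB}. Its mean is $f_\phi(t)$. With probability at least $1-\omega$, its stopped value is at least $f_{(\phi-\eta)^+}(s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}, part (iii)]
We may assume $\phi\ge0$. Let $\theta(w)=\int_0^\infty\phi(aw)\,da/a$ and $\Lambda(\phi)=\Sigma(\theta)$. The integral $\int_0^t\phi(e^{-s}u)\,ds$ never exceeds $\theta(u/|u|)$. For a suitable $c$, it equals $\theta(u/|u|)$ when $e^c\le|u|\le e^{t-c}$, and it vanishes when $|u|>e^{t+c}$. So \eqref{ball} gives $\int_0^tf_\phi=(\Lambda(\phi)+o(1))U(t)$. By regular variation,
\[
\frac1{\eps U(t)}\int_t^{(1+\eps)t}f_\phi(s)\,ds\to\gamma_\eps\Lambda(\phi),\qquad\gamma_\eps=\frac{(1+\eps)^\gamma-1}\eps .
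\]
Let $0\le\phi_0\in C_c(\R^d\setminus\{0\})$ be equal to $1$ on the support of $\phi$. Apply Lemma \ref{osc} to $\phi$, and also to $\phi+\eta\phi_0$ with $s$ and $t$ exchanged. Averaging over $s\in[t,(1+\eps)t]$, we find that all limit points of $tf_\phi(t)/U(t)$ lie between
\[
(1-\omega)\gamma_\eps\Lambda\big((\phi-\eta)^+\big)\quad\text{and}\quad(1-\omega)^{-1}\gamma_\eps\Lambda(\phi+\eta\phi_0).
\]
Let $\eps$, $\eta$ and $\omega$ tend to zero, in this order. Both bounds tend to $\gamma\Lambda(\phi)$.
\end{proof}

\begin{thebibliography}{CGGH}

\bibitem[AI]{AI} G. Alsmeyer and A. Iksanov, Recurrence and transience of random difference equations in the critical case, arXiv:2105.04994.

\bibitem[ABP]{ABP} R. Aoun, S. Brofferio and M. Peign\'e, Local contraction of stochastic affine recursions of $\R^d$, arXiv:2611.08806.

\bibitem[BBE]{BBE} M. Babillot, P. Bougerol and L. Elie, The random difference equation $X_n=A_nX_{n-1}+B_n$ in the critical case, \emph{Ann. Probab.} 25 (1997), 478--493.

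\bibitem[Br]{Br} S. Brofferio, How a centred random walk on the affine group goes to infinity, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 39 (2003), 371--384.

\bibitem[BB]{BB} S. Brofferio and D. Buraczewski, On unbounded invariant measures of stochastic dynamical systems, \emph{Ann. Probab.} 43 (2015), 1456--1492.

\bibitem[BBD]{BBD} S. Brofferio, D. Buraczewski and E. Damek, On the invariant measure of the random difference equation $X_n=A_nX_{n-1}+B_n$ in the critical case, arXiv:0809.1864; \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 48 (2012), 377--395.

\bibitem[Bu]{Bu} D. Buraczewski, On invariant measures of stochastic recursions in a critical case, \emph{Ann. Appl. Probab.} 17 (2007), 1245--1272.

\bibitem[CGGH]{CGGH} O. Collin, G. Giacomin, R. L. Greenblatt and Y. Hu, On the Lyapunov exponent for the random field Ising transfer matrix, in the critical case, arXiv:2501.08797.

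\bibitem[DL]{DL} R. Durrett and T. M. Liggett, Fixed points of the smoothing transformation, \emph{Z. Wahrsch. Verw. Gebiete} 64 (1983), 275--301.

\bibitem[F]{F} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed., Wiley, 1971.

\bibitem[Go]{Go} C. M. Goldie, Implicit renewal theory and tails of solutions of random equations, \emph{Ann. Appl. Probab.} 1 (1991), 126--166.

\bibitem[GM]{GM} C. M. Goldie and R. A. Maller, Stability of perpetuities, \emph{Ann. Probab.} 28 (2000), 1195--1218.

\bibitem[GMX]{GMX} I. Grama, S. Mentemeier and H. Xiao, On the tails of the invariant measure for multidimensional affine stochastic recursions in the critical case, arXiv:2609.25944.

\bibitem[Ke]{Ke} H. Kesten, Random difference equations and renewal theory for products of random matrices, \emph{Acta Math.} 131 (1973), 207--248.

\bibitem[Ko]{Ko} K. Kolesko, Tail homogeneity of invariant measures of multidimensional stochastic recursions in a critical case, \emph{Probab. Theory Related Fields} 156 (2013), 593--612.

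\bibitem[Kr]{Kr} U. Krengel, \emph{Ergodic Theorems}, de Gruyter, 1985.

\bibitem[PW]{PW} M. Peign\'e and W. Woess, Stochastic dynamical systems with weak contractivity properties~I, \emph{Colloq. Math.} 125 (2011), 31--54.

\bibitem[R]{R} B. A. Rogozin, The distribution of the first ladder moment and height and fluctuation of a random walk, \emph{Theory Probab. Appl.} 16 (1971), 575--595.

\bibitem[S]{S} C. Stone, A local limit theorem for nonlattice multi-dimensional distribution functions, \emph{Ann. Math. Statist.} 36 (1965), 546--551.

\end{thebibliography}
\end{document}
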